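\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=140mm]{geometry}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\BC}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DC}{\mathcal{D}}
\newcommand{\HC}{\mathcal{H}}
\newcommand{\KC}{\mathcal{K}}
\newcommand{\LC}{\mathcal{L}}
\newcommand{\OC}{\mathcal{O}}
\newcommand{\PC}{\mathcal{P}}
\newcommand{\QC}{\mathcal{Q}}
\newcommand{\SC}{\mathcal{S}}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Weighted vectorial Hankel operators, Carleson embeddings, and sharp dimensional growth}
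\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma_\phi$ be a Hankel operator with operator-valued symbol, and $D^\alpha$ a fractional derivative. Rydhe proved that, for $\alpha>0$, boundedness of $D^\alpha\Gamma_\phi$ on $H^2(\HC)$ is equivalent to an anti-analytic Carleson embedding. We settle the corresponding problem for $D^\alpha\Gamma_\phi D^\beta$, for all real $\alpha,\beta$. In infinite dimensions, one embedding characterizes boundedness exactly when $\alpha>\min\{0,\beta+\frac12\}$. The embedding and its adjoint together do so exactly when $(\alpha,\beta)\notin[-\frac12,0]^2$. At every point of this square we find the sharp growth of the constant with $d=\dim\HC$. It is $\log d$, $\log\log d$ or $\log\log\log d$, depending on the point. In particular, the theorem of Arcozzi, Rochberg, Sawyer, and Wick on the Dirichlet space holds for matrix symbols with the sharp constant $\log\log d$, and fails for operator symbols.
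\end{abstract}

\section{Introduction}
In what follows, $\HC$ is a separable Hilbert space of dimension $d\in\N\cup\{\infty\}$, and $\LC$ is the algebra of bounded operators on $\HC$. The norm of a vector $x\in\HC$ is written $|x|$. For a Banach space $\mathcal Y$, the analytic functions from the unit disc $\D$ to $\mathcal Y$ form the space $\Hol(\mathcal Y)$, and those analytic in a larger disc form $\OC(\mathcal Y)$. The Hardy space $H^2(\HC)$ is normed by $\|f\|_{H^2}^2=\sum_n|\hat f(n)|^2$, and $\OC_1(\HC)$ is the set of its unit vectors that lie in $\OC(\HC)$. Area measure is $dA$, and $dm$ is normalized length on the unit circle $\T$.

\subsection{Hankel operators}
For $\phi\in\Hol(\LC)$, $f\in\OC(\HC)$ and $\alpha\in\R$, put
\[
\Gamma_\phi f(z)=\sum_{m,n\ge0}\hat\phi(m+n)\hat f(n)z^m,\qquad
D^\alpha f(z)=\sum_{n\ge0}(1+n)^\alpha\hat f(n)z^n .
\]
We study $D^\alpha\Gamma_\phi D^\beta$ on $H^2(\HC)$, where $\alpha,\beta\in\R$. Equivalently, we study Hankel forms on a product of two spaces from the scale of weighted Bergman, Hardy and weighted Dirichlet spaces. The adjoint operator is $D^\beta\Gamma_{\phi^\#}D^\alpha$, where $\phi^\#(z)=\phi(\bar z)^*$.

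\subsection{Carleson embeddings}
The condition to be compared with boundedness is the following.

\begin{definition}\label{def:C}
Given $k>\max\{0,\beta\}$, let
\[
\|\phi\|_{\CC(\alpha,\beta)}^2=\sup_{f\in\OC_1(\HC)}\int_\D\big|(D^{k+\alpha}\phi)(z)\,(D^\beta f)(\bar z)\big|^2(1-|z|^2)^{2k-1}\,dA(z).
\]
\end{definition}

We take $k=1+\max\{0,\beta\}$ unless another value is specified. All choices give equivalent norms, by Proposition \ref{prop:L}. The quantity $\|\phi\|_{\CC(\alpha,0)}$ is the norm of $D^\alpha\phi$ in the space $\mathrm{BMOA}_\CC(\LC)$ of \cite{Ry}.

\subsection{The scalar setting}
For $d=1$ and $\alpha=\beta=0$, the equivalence of boundedness and the embedding is the classical theory of Nehari, Carleson and Fefferman. The case $\alpha>0=\beta$ is due to Janson and Peetre \cite{JP}. Further cases with $\alpha\neq\beta$ are treated in \cite{RW,Wu,CF}. The point $\alpha=\beta=-\frac12$ is harder. There Arcozzi, Rochberg, Sawyer, and Wick \cite{ARSW} proved that a Hankel form on the Dirichlet space is bounded if and only if $|\phi|^2dA$ is a Carleson measure for that space. Other proofs are in \cite{CO,RS}. Real-variable counterparts were obtained by Maz'ya and Verbitsky \cite{MV} and by Cascante and Ortega \cite{CO2}.

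\subsection{The vectorial setting}
When $\alpha,\beta>0$, Peller showed that a Bloch condition characterizes boundedness in any dimension, see \cite[Chapter 6]{Pe}. Aleman and Perfekt \cite{AP} characterized certain Hankel-type forms on dual pairs of weighted Dirichlet spaces by operator-valued embeddings. Using their work, Rydhe \cite[Theorem 1.5]{Ry} proved that
\begin{equation}\label{eq:Rydhe}
\|D^\alpha\Gamma_\phi\|\approx\|\phi\|_{\CC(\alpha,0)},\qquad\alpha>0,
\end{equation}
independently of $d$. With examples of Davidson and Paulsen \cite{DP}, he deduced that for $d=\infty$ and $\alpha=\beta=0$, neither the embedding nor the pair formed by it and its adjoint characterizes boundedness. At that point, logarithmic dependence on $d$ is familiar from the matrix Carleson embedding theorem and from matrix paraproducts \cite{Ka,NTV,Pet,NPTV,Mei}. We know of no corresponding result at any other point of $[-\frac12,0]^2$.

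\subsection{Main results and corollaries}
Our first result gives the exact range in which \eqref{eq:Rydhe} persists.

\begin{theorem}\label{thm:one}
If $\alpha>\min\{0,\beta+\frac12\}$, then
\[
\|D^\alpha\Gamma_\phi D^\beta\|\approx\|\phi\|_{\CC(\alpha,\beta)},\qquad\phi\in\Hol(\LC),
\]
with bounds independent of $d$. For all other $(\alpha,\beta)$, and $d=\infty$, there is a rank one-valued $\phi$ for which the right-hand side is finite and the left-hand side is not.
\end{theorem}

To go beyond this range one must add the adjoint embedding. Let $K_d(\alpha,\beta)$ be the least constant such that
\[
\|\phi\|_{\CC(\alpha,\beta)}+\|\phi^\#\|_{\CC(\beta,\alpha)}\le K_d(\alpha,\beta)\,\|D^\alpha\Gamma_\phi D^\beta\|,\qquad\phi\in\Hol(\LC).
\]
Write $\SC=[-\frac12,0]^2$, $\ell_1(x)=\log(2+x)$ and $\ell_{n+1}=\ell_1\circ\ell_n$. The following is the main result of the paper.

\begin{theorem}\label{thm:two}
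Let $\alpha,\beta\in\R$ and $d\in\N\cup\{\infty\}$. Then
\[
\|D^\alpha\Gamma_\phi D^\beta\|\lesssim\|\phi\|_{\CC(\alpha,\beta)}+\|\phi^\#\|_{\CC(\beta,\alpha)},
\]
and
\[
K_d(\alpha,\beta)\approx
\begin{cases}
1&\text{if }(\alpha,\beta)\notin\SC,\\
\ell_1(d)&\text{if }\alpha=\beta=0,\\
\ell_3(d)&\text{if }(\alpha,\beta)\in\SC,\ \alpha\ne\beta,\ \min\{\alpha,\beta\}=-\frac12,\\
\ell_2(d)&\text{at all other points of }\SC.
\end{cases}
\]
The bounds depend only on $\alpha$ and $\beta$.
\end{theorem}

The entry $\ell_1(d)$ is essentially known, and we prove it only for completeness. No uniformity in $(\alpha,\beta)$ is asserted.

\begin{corollary}\label{cor:inf}
Let $d=\infty$. The two embeddings characterize boundedness of $D^\alpha\Gamma_\phi D^\beta$ if and only if $(\alpha,\beta)\notin\SC$. For each $(\alpha,\beta)\in\SC$ there is a symbol for which the operator is bounded and both embeddings are unbounded.
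\end{corollary}

Taking $\alpha=\beta=-\frac12$ and $k=\frac12$, we obtain the matrix version of the theorem in \cite{ARSW}.

\begin{corollary}
Suppose that the Hankel form with $d\times d$ matrix symbol $\phi$ has norm one on the $\C^d$-valued Dirichlet space. Then
\[
\int_\D|\phi(z)f(\bar z)|^2\,dA(z)\lesssim\ell_2(d)^2\,\|D^{1/2}f\|_{H^2}^2,
\]
and the order of growth in $d$ is optimal.
\end{corollary}

In Section \ref{sec:prel} we identify the embeddings with the two triangular parts of the Hankel matrix. Section \ref{sec:one} contains the proof of Theorem \ref{thm:one}. The upper bounds in Theorem \ref{thm:two} occupy Sections \ref{sec:upper} and \ref{sec:diag}. The latter treats the most difficult case, $-\frac12\le\alpha=\beta<0$. Section \ref{sec:lower} gives the examples that prove sharpness.

\section{Preliminaries and further notation}\label{sec:prel}
Constants implicit in $\lesssim$ and $\approx$ may depend on $\alpha,\beta,k$, but not on $\phi$ or $d$. We fix an orthonormal basis of $\HC$, and write $x\cdot y$ for the associated \emph{bilinear} pairing and $A^\top$ for the transpose. Up to conjugation of coordinates, $\phi^\#$ is the same as $\phi^\top$. The results of this section also apply to symbols acting between two different Hilbert spaces.

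Let $I_j=\{n:2^j\le1+n<2^{j+1}\}$ for $j\ge0$, and let $\Delta_j$ be the projection onto the frequencies in $I_j$. Put
\[
T=D^\alpha\Gamma_\phi D^\beta,\qquad T_{ij}=\Delta_iT\Delta_j,\qquad L=\sum_{i\ge j}T_{ij},\qquad U=\sum_{i\le j}T_{ij}.
\]
Norms are computed on polynomials and may be infinite. A diagonal of a block matrix has norm equal to the supremum of the norms of its blocks. Hence
\begin{equation}\label{eq:LU}
\|T\|\lesssim\|L\|+\|U\|,\qquad\|U\|\le\|L\|+2\|T\|,\qquad\|L\|\le\|U\|+2\|T\|.
\end{equation}
We use the classical bound for triangular truncation. For any block matrix $X$,
\begin{equation}\label{eq:trunc}
\Big\|\sum_{0<j-i\le J}X_{ij}\Big\|\lesssim\ell_1(J)\|X\|.
\end{equation}
It follows by integrating the matrices $[\zeta^{i-j}X_{ij}]$, $\zeta\in\T$, against a Dirichlet kernel.

\begin{lemma}\label{lem:schur}
Let $X=[X_{mn}]$ be an operator matrix with columns indexed by $n_0\le n\le n_1$, and let $\sigma$ be scalar. Then
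\[
\|[\sigma(m,n)X_{mn}]\|\le\Big(\sup_m|\sigma(m,n_0)|+\sum_{n_0\le\nu<n_1}\sup_m|\sigma(m,\nu+1)-\sigma(m,\nu)|\Big)\|X\|.
\]
\end{lemma}
\begin{proof}
Write $\sigma(m,n)=\sigma(m,n_0)+\sum_\nu(\sigma(m,\nu+1)-\sigma(m,\nu))1_{n>\nu}$. Each term is a function of $m$ times a function of $n$.
\end{proof}

Choose a smooth $w$ supported in $[\frac12,2]$ with $\sum_{j\ge0}w(2^{-j}x)=1$ for $x\ge1$. Let $W_j$ multiply the $n$th Taylor coefficient by $w(2^{-j}(1+n))$, and put
\[
\|\phi\|_\BC=\sup_j2^{j(\alpha+\beta)}\|W_j\phi\|_\infty .
\]
For $k>\beta$, the standard description of Lipschitz classes \cite[Appendix 2]{Pe}, applied to the functions $\phi x\cdot y$, gives
\begin{equation}\label{eq:bloch}
\|\phi\|_\BC\approx\sup_j2^{j(\beta-k)}\|W_jD^{k+\alpha}\phi\|_\infty\approx\sup_{z\in\D}(1-|z|)^{k-\beta}\|D^{k+\alpha}\phi(z)\|.
\end{equation}

\begin{lemma}\label{lem:bloch}
We have $\|\phi\|_\BC\lesssim\min\{\|T\|,\|L\|,\|\phi\|_{\CC(\alpha,\beta)}\}$, for any admissible $k$. Moreover,
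\begin{equation}\label{eq:blocks}
\|T_{ij}\|\lesssim2^{-\beta(i-j)}\|\phi\|_\BC\quad(i\ge j),\qquad\|T_{ij}\|\lesssim2^{-\alpha(j-i)}\|\phi\|_\BC\quad(i\le j).
\end{equation}
\end{lemma}
\begin{proof}
Up to a reflection, $\Delta_i\Gamma_\phi\Delta_j$ is a compression of multiplication by the sum of those $W_l\phi$ with $|l-\max\{i,j\}|\le3$. This gives \eqref{eq:blocks}.

For $j\ge3$ and $\zeta\in\T$,
\[
W_j\phi(\zeta)=2^{3-j}\sum_{n\in I_{j-3}}\sum_{m\ge0}w(2^{-j}(1+m+n))\hat\phi(m+n)\zeta^m\zeta^n .
\]
Only rows $m\in I_i$ with $j-2\le i\le j+1$ contribute. By Lemma \ref{lem:schur}, $2^{j(\alpha+\beta)}\|W_j\phi\|_\infty\lesssim\max_i\|T_{i,j-3}\|$, the maximum being over these $i$. For $j<3$, use the first column of $T$. Thus $\|\phi\|_\BC\lesssim\sup_{i\ge j}\|T_{ij}\|$.

Finally, let $a\in\D$ and $|x|=1$. Test the embedding on $D^\beta f=(1-az)^{-M}x$ with $M$ large, for which $\|f\|_{H^2}\approx(1-|a|)^{1/2+\beta-M}$. Subharmonicity on the disc $|z-a|<(1-|a|)/2$ gives $|D^{k+\alpha}\phi(a)x|\lesssim(1-|a|)^{\beta-k}\|\phi\|_{\CC(\alpha,\beta)}$. Now use \eqref{eq:bloch}.
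\end{proof}

The next result takes the place of the lemma of Aleman and Perfekt \cite{AP} used in \cite{Ry}.

\begin{proposition}\label{prop:L}
For all $\alpha,\beta$ and every admissible $k$, $\|\phi\|_{\CC(\alpha,\beta)}\approx\|L\|$. If $\beta<-\frac12$, then both are comparable to $c(\phi)=\sup_{|x|=1}\|D^\alpha\phi\,x\|_{H^2}$.
\end{proposition}
\begin{proof}
Let $\beta<-\frac12$. Testing on constants shows that both quantities dominate $c(\phi)$. The entries $(m,n)$ of $L$ satisfy $n\le2m$, so that $1+m\approx1+m+n$ there. Hence both $L$ and the embedding map $z^nx$ to a function of norm $\lesssim(1+n)^\beta c(\phi)|x|$. The converse bounds follow from the Cauchy--Schwarz inequality.

Let $\beta\ge-\frac12$, $\psi=D^{k+\alpha}\phi$ and $r=1-\delta\in(0,1)$. The operator $A_r:f\mapsto\psi(r\zeta)(D^\beta f)(r\bar\zeta)$, from $H^2(\HC)$ to $L^2(\T,\HC)$, has entries
\[
r^{m+2n}(1+m+n)^{k+\alpha}(1+n)^\beta\hat\phi(m+n),\qquad n\ge0,\ m\ge-n.
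\]
Let $A_r'f(\zeta)=(D^kLf)(r\zeta)$. Then $\int_0^1\|A_r'f\|^2(1-r^2)^{2k-1}r\,dr\approx\|Lf\|^2$. We claim that, for some $\eta>0$,
\begin{equation}\label{eq:claim}
\|(A_r-A_r')\Delta_j\|\lesssim\|\phi\|_\BC\,\delta^{-k}\min\{2^j\delta,(2^j\delta)^{-1}\}^\eta .
\end{equation}
Given this, Schur's test yields $\int_0^1\|(A_r-A'_r)f\|^2\delta^{2k-1}d\delta\lesssim\|\phi\|_\BC^2\|f\|^2$, and Lemma \ref{lem:bloch} completes the proof.

In the rows $m<2^j-1$, the operator $A_r'\Delta_j$ vanishes, and $A_r\Delta_j$ involves only $\sum_{l\le j+2}W_l\psi$. This sum has supremum norm $\lesssim2^{j(k-\beta)}\|\phi\|_\BC$. These rows therefore contribute $\lesssim2^{jk}e^{-2^j\delta}\|\phi\|_\BC$.

In the rows $m\in I_i$, $i\ge j$, the difference is the entrywise product of $T_{ij}$ with
\[
r^m(1+m)^k\Big[r^{2n}\Big(\frac{1+m+n}{1+m}\Big)^{k+\alpha}-1\Big].
\]
The bracket vanishes at $n=0$, and its increments for $n<2^{j+1}$ are $O(\delta+2^{-i})$. By Lemma \ref{lem:schur} and \eqref{eq:blocks}, this block has norm
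\[
\lesssim\|\phi\|_\BC\,\delta^{-k}(2^i\delta)^k(1+2^i\delta)e^{-2^i\delta}\,2^{-(1+\beta)(i-j)}.
\]
Summing over $i\ge j$ proves \eqref{eq:claim}.
\end{proof}

By symmetry, $\|\phi^\#\|_{\CC(\beta,\alpha)}\approx\|U\|$. So \eqref{eq:LU} gives the first assertion of Theorem \ref{thm:two}, and also
\begin{equation}\label{eq:K}
K_d(\alpha,\beta)=K_d(\beta,\alpha)\approx\sup_\phi\frac{\|L\|}{\|T\|}\ge1 .
\end{equation}
The last inequality comes from constant symbols. Replacing $\phi$ by $\phi(r\,\cdot)$ multiplies $T$ and $L$ on both sides by $\operatorname{diag}(r^n)$. In proving upper bounds for \eqref{eq:K}, we may thus assume that $\phi\in\OC(\LC)$ and $\|T\|=1$.

\section{Proof of Theorem \ref{thm:one}}\label{sec:one}
If $\alpha>0$, then Lemma \ref{lem:bloch} gives $\|T-L\|\lesssim\|\phi\|_\BC\lesssim\min\{\|T\|,\|L\|\}$. Hence $\|T\|\approx\|L\|$.

If $\beta+\frac12<\alpha\le0$, then $1+m+n\le(1+m)(1+n)$ gives $\|T(z^nx)\|\le(1+n)^{\beta-\alpha}c(\phi)|x|$. Hence $\|T\|\approx c(\phi)$. In both cases Proposition \ref{prop:L} applies.

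For $\alpha\le\min\{0,\beta+\frac12\}$ we adapt the example of Davidson and Paulsen \cite{DP} used in \cite{Ry}. Let
\[
S_n=\sum_{\nu\le n}(1+\nu)^{2\beta},\qquad c_n=(1+n)^{-\alpha}S_n^{-1/2},\qquad\phi(z)=\sum_nc_nz^ne_0e_n^\top .
\]
Different rows of $T$ involve different basis vectors $z^ne_l$, so
\[
\|L\|^2\le\sup_m(1+m)^{2\alpha}\sum_{n\le2m}c_{m+n}^2(1+n)^{2\beta}\lesssim\sup_m\frac{S_{2m}}{S_m}<\infty .
\]
The first row shows that $\|T\|^2\ge\sum_n(1+n)^{2\beta-2\alpha}/S_n$. If $\beta\ge-\frac12$, this series diverges by the Abel--Dini theorem, since $\alpha\le0$. If $\beta<-\frac12$, it diverges since $S_n$ is bounded and $2\beta-2\alpha\ge-1$.\qed

\section{Upper bounds in Theorem \ref{thm:two}}\label{sec:upper}
If $(\alpha,\beta)\notin\SC$, we may assume by symmetry that $\alpha>0$ or $\beta<-\frac12$. In the first case $\|L\|\approx\|T\|$, and in the second $\|L\|\approx c(\phi)\le\|T\|$. Thus $K_d\approx1$.

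From now on we write $s=-\alpha$ and $t=-\beta$, and assume that $0\le s\le t\le\frac12$ and $d<\infty$. Put $\|f\|_s=\|D^sf\|_{H^2}$ and
\[
B(f,g)=\sum_{m,n}\hat\phi(m+n)\hat f(n)\cdot\hat g(m),\qquad B_L(f,g)=\sum_{i\ge j}B(\Delta_jf,\Delta_ig).
\]
Then $\|T\|$ and $\|L\|$ are the norms of $B$ and $B_L$ with respect to $\|f\|_t\|g\|_s$.

\subsection{The case $s<t$}
Each of the $d^2$ scalar entries of $\phi$ has a symmetric Hankel matrix. Therefore $\|\Delta_i\Gamma_\phi\Delta_j\|\le d\,\|\Delta_j\Gamma_\phi\Delta_i\|$, and since $\|T_{ji}\|\le1$,
\begin{equation}\label{eq:decay}
\|T_{ij}\|\lesssim d\,2^{-(t-s)(j-i)},\qquad j>i.
\end{equation}
For a suitable $J\approx\ell_1(d)$, the diagonals $j-i>J$ contribute $O(1)$ to $T-L$. By \eqref{eq:trunc}, $\|L\|\lesssim\ell_2(d)$.

\subsection{The case $s<t=\frac12$}
We first show that
\begin{equation}\label{eq:column}
\|L\Delta_j\|\lesssim(1+j)^{-1/2}.
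\end{equation}
Let $f=\Delta_jf$ and $g=\sum_{i\ge j}\Delta_ig$. Put $h_j=\sum_{n<2^j}(1+n)^{-1}\approx1+j$ and
\[
f_\nu(z)=\sum_{n<2^j}\frac{\hat f(n+\nu)}{1+n}z^n,\qquad0\le\nu<2^{j+1}.
\]
Then $\sum_\nu z^\nu f_\nu=h_jf$, $\sum_\nu\|f_\nu\|_{1/2}^2=h_j\|f\|_{H^2}^2$, and $\|z^\nu g\|_s\lesssim\|g\|_s$. Consequently,
\[
h_j|B(f,g)|=\Big|\sum_\nu B(f_\nu,z^\nu g)\Big|\lesssim h_j^{1/2}2^{j/2}\|f\|_{H^2}\|g\|_s\approx h_j^{1/2}\|f\|_{1/2}\|g\|_s,
\]
which is \eqref{eq:column}.

Now group the blocks by setting $\widetilde\Delta_l=\sum_{j\in I_l}\Delta_j$. By \eqref{eq:column}, $\|L\widetilde\Delta_l\|^2\lesssim\sum_{j\in I_l}(1+j)^{-1}\lesssim1$. So, up to an operator of norm $O(1)$, $L$ is the lower triangular part of $[\widetilde\Delta_lT\widetilde\Delta_{l'}]$. If $l'\ge l+2$, $i\in I_l$ and $j\in I_{l'}$, then $j-i\ge2^{l'-l-1}$. Thus \eqref{eq:decay} gives
\[
\|\widetilde\Delta_lT\widetilde\Delta_{l'}\|\lesssim d\,2^{-(t-s)2^{l'-l-1}}.
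\]
We may now apply \eqref{eq:trunc} with $J\approx\ell_2(d)$, and obtain $\|L\|\lesssim\ell_3(d)$.

\subsection{The case $s=t=0$}
The argument here is of the Bellman function type found in \cite{NTV,CT}. Let $\Psi=z\phi$, so that $\Psi'=D\phi$. Let $M=P[\Psi^*\Psi]-\Psi^*\Psi$, where $P$ is the Poisson integral. Then $\partial\bar\partial M=-(D\phi)^*D\phi$. Moreover $0\le M\le1$, because
\[
\langle M(a)x,x\rangle=(1-|a|^2)\Big\|\frac{\Psi-\Psi(a)}{z-a}x\Big\|_{H^2}^2=(1-|a|^2)\Big\|\Gamma_\phi\frac{x}{1-az}\Big\|_{H^2}^2 .
\]
Let $f\in\OC_1(\HC)$, $F(z)=f(\bar z)$, $\eps>0$, and
\[
u=\langle(1+\eps M)^{-1}F,F\rangle=\max_{y\in\HC}\big(2\re\langle F,y\rangle-\langle(1+\eps M)y,y\rangle\big).
\]
Fixing $y$ at its optimal value at a given point shows that $\partial\bar\partial u\ge\eps|D\phi\,(1+\eps M)^{-1}F|^2$.

Consider $G(\zeta)=\zeta\,D\phi\,(1+\zeta^2M)^{-1}F$, an analytic function of $\zeta\in\D$ with values in $L^2((1-|z|^2)dA)$. Green's formula for $u$ gives $\|G(\zeta)\|\lesssim1$ for real $\zeta$. The same computation, with $\eps M$ replaced by the scalar $d^{-1}\operatorname{tr}M$, gives $\int\|D\phi\|^2|F|^2(1-|z|^2)\,dA\lesssim d$. Hence $\|G(\zeta)\|\lesssim\sqrt d$ for $|\zeta|\le\frac12$. The two-constants theorem in the two half-discs now yields $\|G(\zeta)\|\lesssim d^{C|\zeta|}$ there. Cauchy's estimate on the circle $|\zeta|=1/(4\ell_1(d))$ gives $\|G'(0)\|\lesssim\ell_1(d)$, that is, $\|\phi\|_{\CC(0,0)}\lesssim\ell_1(d)$.

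\section{The upper bound for $0<s=t\le\frac12$}\label{sec:diag}
Here \eqref{eq:decay} gives no decay, and we cannot discard distant frequency blocks. Instead we build an accretive operator $V$ from the symbol. We show that $L$ is essentially the triangular part of $T$ with respect to the spectral subspaces of $|V|$, and that only about $\log d$ dyadic spectral bands matter.

Let $\rho_n=\binom{n+2s}{n}\approx(1+n)^{2s}$, and let $R$ multiply the $n$th Taylor coefficient by $\rho_n$. Let $\DC$ be the Hilbert space of scalar or vector-valued analytic functions with $\|f\|^2=\sum\rho_n|\hat f(n)|^2<\infty$. With $d\mu=\frac{2s}{\pi}(1-|z|^2)^{2s-1}dA$, we have $\int|z|^{2n}d\mu=1/\rho_n$, and
\[
\|f\|^2=\|Rf\|_{L^2(\mu)}^2\approx\int_\D|Df|^2(1-|z|)^{1-2s}dA\approx|f(0)|^2+\int_\D|f'|^2(1-|z|)^{1-2s}dA.
\]
Put $\Phi(z)=\phi(\bar z)$ and $[\psi,g]=\sum_n\hat\psi(n)\cdot\hat g(n)$. We need two lemmata, whose proofs are deferred to Subsections \ref{sub:stop} and \ref{sub:pot}. The first extends the theorem of \cite{ARSW} to the present weights and to vector-valued symbols.

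\begin{lemma}\label{lem:vector}
Let $\psi\in\Hol(\HC)$, and suppose that $|[\psi,\chi g]|\le\|\chi\|\|g\|$ for all $\chi\in\OC(\C)$ and $g\in\OC(\HC)$. Then $\int|\psi(\bar z)|^2|\chi(z)|^2d\mu\lesssim\|\chi\|^2$ for all scalar $\chi\in\DC$.
\end{lemma}

\begin{lemma}\label{lem:approx}
Let $\|T\|=1$. For every $\HC$-valued $g\in\DC$ and every $\eps>0$ there is a measurable $g_\eps$ such that
\[
|g-g_\eps|\le\eps|g|\ \text{ on }\D,\qquad\|\Phi^\top g_\eps\|_{L^2(\mu)}\lesssim\eps^{-1}\|g\|.
\]
The same holds with $\Phi$ in place of $\Phi^\top$.
\end{lemma}

Let $\KC$ be the larger of the norms of $f\mapsto\Phi f$ and $f\mapsto\Phi^\top f$, as maps from $\DC$ to $L^2(\mu)$. It is finite since $\phi\in\OC(\LC)$. Proposition \ref{prop:L} with $k=s$ gives $\KC\approx\|L\|+\|U\|$. Our task is to prove that $\KC\lesssim\ell_2(d)$.

\medskip\noindent\emph{Step 1: Two half forms.} Define
\[
\Lambda(f,g)=\int_\D\Phi f\cdot Rg\,d\mu=\sum_{m,n}\frac{\rho_m}{\rho_{m+n}}\hat\phi(m+n)\hat f(n)\cdot\hat g(m),\qquad\Lambda'(f,g)=\int_\D Rf\cdot\Phi^\top g\,d\mu .
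\]
Both have norm at most $\KC$. Note that $\rho_n/\rho_{n+1}=1-2s/(n+1+2s)$. By Lemma \ref{lem:schur}, the multiplier $\rho_m/\rho_{m+n}-1$ has norm $\lesssim2^{j-i}$ on the block $I_i\times I_j$ when $i\ge j$. When $i<j$, the multiplier $\rho_m/\rho_{m+n}$ has norm $\lesssim2^{-2s(j-i)}$. Since $\|T_{ij}\|\le1$, we get $\|\Lambda-B_L\|\lesssim1$. By symmetry, $\Lambda'$ is within $O(1)$ of the form associated with $U$. Hence
\begin{equation}\label{eq:half}
\|\Lambda+\Lambda'\|\lesssim1,\qquad\KC\lesssim1+\|\Lambda\|.
\end{equation}

\medskip\noindent\emph{Step 2: An accretive operator.} Let $d\nu=\operatorname{tr}(\Phi^*\Phi)\,d\mu$ and $M=d\KC^2$. Summing over the columns of $\Phi$ gives $\int|\chi|^2d\nu\le M\|\chi\|^2$ for scalar $\chi$. Put
\[
h(z)=\int_\D\frac{1+\bar az}{1-\bar az}\,d\nu(a),\qquad Vf=R^{-1}(hf).
\]
For scalar $\chi_1,\chi_2$ we have
\[
[h^\#,\chi_1\chi_2]=2\int\chi_1\chi_2\,d\nu-\nu(\D)\chi_1(0)\chi_2(0),
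\]
which is at most $3M\|\chi_1\|\|\chi_2\|$ in modulus. Lemma \ref{lem:vector}, applied coordinatewise, gives
\[
\|Vf\|=\|hf\|_{L^2(\mu)}\lesssim M\|f\|.
\]
For polynomials $f$, we have $\re\langle Vf,f\rangle_\DC=\lim_{r\uparrow1}\int_\T\re h(r\zeta)\,|f|^2dm=\int P[|f|^2]\,d\nu$. By subharmonicity and density,
\begin{equation}\label{eq:accr}
\re\langle Vf,f\rangle_\DC\ge\int|f|^2d\nu\ge\|\Phi f\|_{L^2(\mu)}^2,\qquad f\in\DC .
\end{equation}

\medskip\noindent\emph{Step 3: A gain over the trivial bound.} We have $\Lambda(f,Vg)=\int h\,\Phi f\cdot g\,d\mu$, and
\[
|\Phi f\cdot g|\le|\Phi f||g-g_\eps|+|f||\Phi^\top g_\eps|.
\]
By Lemma \ref{lem:approx}, $|\Lambda(f,Vg)|\lesssim\eps\KC\|f\|\|Vg\|+\eps^{-1}\|Vf\|\|g\|$. Optimizing over $\eps>0$ gives
\begin{equation}\label{eq:gain}
|\Lambda(f,Vg)|\lesssim\big(\KC\,\|f\|\,\|Vf\|\,\|g\|\,\|Vg\|\big)^{1/2}.
\end{equation}

\medskip\noindent\emph{Step 4: Spectral decomposition.} Let $E_0$ and $E_j$, $j\ge1$, be the spectral projections of $|V|=(V^*V)^{1/2}$ for the intervals $[0,1]$ and $(2^{j-1},2^j]$. They vanish for $j>J$, where $J\lesssim\ell_1(M)$. We claim that, for unit vectors $f=E_jf$ and $g=E_ig$ with $i\ge1$,
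\begin{equation}\label{eq:off}
|\Lambda(f,g)|\lesssim\KC^{3/4}2^{(j-i)/4}.
\end{equation}
We have $g=V^*g'$, where $g'=V|V|^{-2}g$ has norm at most $2^{1-i}$. For $\lambda>0$, accretivity allows us to define $v=(1+\lambda V)^{-1}g$. It also gives $\|v\|^2+\lambda^2\|Vv\|^2\le1$ and
\[
\|v\|^2\le\re\langle v,g\rangle_\DC=\re\langle Vv,g'\rangle_\DC\le2^{1-i}/\lambda .
\]
(This estimate is in the spirit of Kato \cite{Kato}.) Since $g=v+V(\lambda v)$ and $\|Vf\|\le2^j$, \eqref{eq:gain} implies that
\[
|\Lambda(f,g)|\lesssim\KC\,(2^i\lambda)^{-1/2}+(\KC\,2^j\lambda)^{1/2}.
\]
The choice $\lambda=\KC^{1/2}2^{-(i+j)/2}$ proves \eqref{eq:off}.

Interchanging the roles of $\Phi$ and $\Phi^\top$ does not change $V$. Hence $|\Lambda'(f,g)|\lesssim\KC^{3/4}2^{(i-j)/4}$ when $j\ge1$. If $i=j=0$, then $|\Lambda(f,g)|\le1$ by \eqref{eq:accr}. Now, for general $f$ and $g$, write
\[
\Lambda(f,g)=\sum_{i\ge j}\Lambda(E_jf,E_ig)-\sum_{i<j}\Lambda'(E_jf,E_ig)+\sum_{i<j}(\Lambda+\Lambda')(E_jf,E_ig).
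\]
The first two forms have norm $\lesssim1+\KC^{3/4}$, by summing over diagonals. The third has norm $\lesssim\ell_1(J)$, by \eqref{eq:trunc} and \eqref{eq:half}. Therefore
\[
\KC\lesssim\KC^{3/4}+\ell_2(d\KC^2).
\]
As $\KC$ is finite, it follows that $\KC\lesssim\ell_2(d)$.

\subsection{A stopping time argument}\label{sub:stop}
For a dyadic arc $Q$ of normalized length $|Q|$, let
\[
\Omega_Q=\{r\zeta:\zeta\in Q,\ |Q|/2<1-r\le|Q|\}.
\]
These boxes partition $\D$. For a family $u=(u_Q)$ of nonnegative numbers, put $\|u\|^2=\sum_Qu_Q^2|Q|^{1-2s}$. Let $X_u$ be the union of those $\Omega_Q$ for which $\sum_{Q'\supseteq Q}u_{Q'}\ge1$.

\begin{lemma}\label{lem:stop}
Let $\Psi$ be a continuous operator-valued function on $\D$ such that
\begin{equation}\label{eq:cap}
\|\Psi(z)\|\le\kappa(1-|z|)^{-s-1/2},\qquad\int_{X_u}|\Psi x|^2dA\le\kappa^2|x|^2\|u\|^2,
\end{equation}
for all $z$, all vectors $x$, and all finitely supported $u$. Then for $f\in\DC$ and $\eps>0$ there is a measurable $f_\eps$ with $|f-f_\eps|\le\eps|f|$ and $\|\Psi f_\eps\|_{L^2(dA)}\lesssim\kappa\eps^{-1}\|f\|$.
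\end{lemma}
\begin{proof}
By monotone convergence, \eqref{eq:cap} holds for all $u$. For $\eps\ge1$ take $f_\eps=0$. After rescaling $\eps$, it then suffices to take $\eps\le\frac14$ and obtain $|f-f_\eps|\lesssim\eps|f|$.

Let $f_Q$ be the value of $f$ at a fixed point of $\Omega_Q$. Let $\hat Q$ be the dyadic parent of $Q$, with the convention $f_{\hat\T}=0$. Put
\[
u_Q=|f_Q-f_{\hat Q}|+\sup_{\Omega_Q}|f-f_Q|.
\]
Subharmonicity of $|f'|^2$ gives $\|u\|\lesssim\|f\|$.

Declare $\T$ to be a stopping arc. The successors of a stopping arc $S$ are the maximal $Q\subsetneq S$ with $|f_Q-f_S|>\eps|f_S|$, and these are stopping arcs too. The cell of $S$ consists of the arcs $Q$ for which $S$ is the smallest stopping arc containing $Q$. On the cell, $|f_Q-f_S|\le\eps|f_S|$. We define a vector $v_Q$, constant on each cell, in two cases.

If $u_S\ge\eps|f_S|$, which holds for $S=\T$, let $v_Q=f_S$ on the cell of $S$. Apply \eqref{eq:cap} to the indicator of the single arc $S$. The cell then contributes at most $\kappa^2\eps^{-2}u_S^2|S|^{1-2s}$ to $\sum_Q\int_{\Omega_Q}|\Psi v_Q|^2dA$.

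Otherwise, let $v_Q=f_{S'}$ on the cell of $S$, where $S$ is a successor of $S'$. As $\hat S$ lies in the cell of $S'$, we have $|f_S-f_{S'}|\le\eps|f_S|+\eps|f_{S'}|$. Fix $S'$ with $f_{S'}\neq0$, and let $u'$ be the restriction of $u$ to the cell of $S'$ and the successors of $S'$. By the stopping rule, the sum of $u'$ over the arcs containing any given successor exceeds $\eps|f_{S'}|$. Apply \eqref{eq:cap} to $u'/(\eps|f_{S'}|)$. All cells of the second kind belonging to successors of $S'$ then contribute at most $\kappa^2\eps^{-2}\|u'\|^2$ in total.

Each arc occurs in at most two of the families $u'$. We have thus arranged that
\[
|f_Q-v_Q|\lesssim\eps|f_Q|,\qquad\sum_Q\int_{\Omega_Q}|\Psi v_Q|^2dA\lesssim\kappa^2\eps^{-2}\|u\|^2 .
\]
For $z\in\Omega_Q$, let $f_\eps(z)=v_Q$ if $u_Q\le\eps|f(z)|$, and $f_\eps(z)=f(z)$ otherwise. Then $|f-f_\eps|\lesssim\eps|f|$. At points of the second kind, $|f(z)|<u_Q/\eps$. By the pointwise bound on $\Psi$, these points contribute $\lesssim\kappa^2\eps^{-2}\|u\|^2$.
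\end{proof}

\subsection{Proofs of Lemmata \ref{lem:vector} and \ref{lem:approx}}\label{sub:pot}
The use of capacitary test functions together with an absorption argument goes back to \cite{MV,ARSW}, and holomorphic potentials are used for this purpose in \cite{CO}.

Let $k_a(z)=(1-\bar az)^{-1}$ and $b_a=(1-|a|)k_a$. Then $|b_a|\le1$ and $|b_a|^2\le\re b_a$. For bounded $G$ with compact support in $\D$, put
\begin{align*}
\PC G(z)&=\int_\D G(a)b_a(z)(1-|a|)^{s-3/2}\,dA(a),\\
\QC G(z)&=(1-|z|)^{1/2-s}\int_\D\frac{|G(a)|(1-|a|)^{s+1/2}}{|1-\bar az|^3}\,dA(a).
\end{align*}
Since $\langle F,k_a\rangle_\DC=RF(a)$, duality gives $\|\PC G\|\lesssim\|G\|_{L^2(dA)}$. The operator $\QC$ is bounded on $L^2(dA)$ by the Forelli--Rudin theorem \cite[Theorem 1.9]{HKZ}.

Given a finitely supported $u$, let $p$ be the image under $\PC$ of the function equal to $u_Q|Q|^{-s-1/2}$ on each $\Omega_Q$. Write $\varrho=\re p\ge0$. Then
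\begin{equation}\label{eq:pot}
\|p\|\lesssim\|u\|,\qquad\varrho(z)\gtrsim|b_a(z)|^2\quad\text{for all }a\in X_u,\ z\in\D .
\end{equation}
To see the second estimate, let $a\in\Omega_Q$ and $a'\in\Omega_{Q'}$ with $Q'\supseteq Q$. Both $|a-a'|$ and $1-|a|$ are $\lesssim1-|a'|$, so $|b_{a'}|\gtrsim|b_a|$. Hence $\varrho\gtrsim|b_a|^2\sum_{Q'\supseteq Q}u_{Q'}$.

\begin{proof}[Proof of Lemma \ref{lem:vector}]
By dilation and Fatou's lemma we may assume that $\psi\in\OC(\HC)$. The least $\kappa$ with $\|\psi(\bar z)\chi\|_{L^2(\mu)}\le\kappa\|\chi\|$ is then finite. Put
\[
\Psi(a)=(1-|a|)^{s+9/2}(D^5\psi)(\bar a).
\]
Proposition \ref{prop:L}, with $k=s$ and $k=s+5$, shows that $\kappa$ is comparable to the norm of $\chi\mapsto\Psi\chi$ from $\DC$ to $L^2(dA)$. Lemma \ref{lem:bloch} and \eqref{eq:bloch} give $|\Psi(a)|\lesssim(1-|a|)^{-s-1/2}$.

Fix a finitely supported $u$. Let $G$ be bounded and $\HC$-valued, vanishing outside a compact subset of $X_u$, with $\|G\|_{L^2(dA)}=1$. Define
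\[
g(z)=\int_\D G(a)(1-|a|)^{s+9/2}(D^5k_a)(z)\,dA(a),
\]
so that $[\psi,g]=\int\Psi\cdot G\,dA$. We have $|D^jk_a(z)|\lesssim|1-\bar az|^{-j-1}$ for $j=5,6$. On the support of $G$, \eqref{eq:pot} gives $|b_a|^4\lesssim\min\{1,\varrho^2\}$. With $q=\PC(|G|)$, it follows that
\begin{equation}\label{eq:g}
|g|\lesssim\varrho^2|q|,\qquad(1-|z|)^{1/2-s}|Dg|\lesssim\min\{1,\varrho^2\}\,\QC G .
\end{equation}
In particular $\|g\|\lesssim1$.

For $N\ge1$, split $g=(1-e^{-Np})g+H$, where $H=e^{-Np}g$. Since $\varrho\ge0$, we have $\|1-e^{-Np}\|\lesssim N\|p\|$. The hypothesis thus gives $|[\psi,(1-e^{-Np})g]|\lesssim N\|u\|$.

Next, $DH=e^{-Np}(Dg-Nzp'g)$. Use \eqref{eq:g}, together with $\varrho^2e^{-N\varrho}\le\varrho/N$ and $N\varrho^2e^{-N\varrho}\le1/N$, to obtain
\[
|DH|\lesssim\frac1N\Big(|p|\,(1-|z|)^{s-1/2}\QC G+|p'||q|\Big).
\]
Since $[\psi,H]=\frac1\pi\int\psi(\bar z)\cdot DH\,dA$, the Cauchy--Schwarz inequality gives
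\[
|[\psi,H]|\lesssim\frac1N\Big(\|\psi(\bar z)p\|_{L^2(\mu)}\|\QC G\|_{L^2(dA)}+\|\psi(\bar z)q\|_{L^2(\mu)}\|p\|\Big)\lesssim\frac\kappa N\|u\|.
\]
Taking the supremum over $G$, we see that $\Psi$ satisfies \eqref{eq:cap} with constant $\lesssim N+\kappa/N$.

Apply Lemma \ref{lem:stop} to a scalar $\chi$, with $\eps=\frac12$. Then $|\chi|\le2|\chi_\eps|$, so $\|\Psi\chi\|_{L^2(dA)}\lesssim(N+\kappa/N)\|\chi\|$. Hence $\kappa\lesssim N+\kappa/N$, and a sufficiently large $N$ gives $\kappa\lesssim1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:approx}]
Let $\Psi=(1-|z|)^{s-1/2}\Phi^\top$. By Lemma \ref{lem:bloch} and \eqref{eq:bloch} with $k=s$, $\|\Psi(z)\|\lesssim(1-|z|)^{-s-1/2}$. Taking $z=a$ in \eqref{eq:pot} shows that $|p|\gtrsim1$ on $X_u$. Lemma \ref{lem:vector}, applied to $\psi=\phi^\top x$, now gives
\[
\int_{X_u}|\Psi x|^2dA\lesssim\int_\D|\Phi^\top x|^2|p|^2d\mu\lesssim|x|^2\|u\|^2 .
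\]
So Lemma \ref{lem:stop} applies with $\kappa\lesssim1$. The argument for $\Phi$ is identical.
\end{proof}

\section{Lower bounds in Theorem \ref{thm:two}}\label{sec:lower}
As in \cite{DP,Mei}, we encode triangular truncation of a scalar matrix in the symbol. Let $a_{kl}=1/(k-l)$ for $k\ne l$, and $a_{kk}=0$, where $1\le k,l\le N$ and $N\geq2$. This matrix has norm at most $\pi$, while $\sum_{k>l}a_{kl}\gtrsim N\log N$.

We shall construct $\phi$, $f$ and $g$ such that
\begin{equation}\label{eq:goal}
\|B\|\lesssim1,\qquad\|f\|_t^2\approx\|g\|_s^2\approx N,\qquad|B_L(f,g)|\gtrsim N\log N .
\end{equation}
Then $K_d\gtrsim\log N$. Since $K_d$ is nondecreasing in $d$, it only remains to count the dimension used.

\subsection{The case $s<\frac12$}
Define intervals of integers by
\[
J_k=\{2^k\}\ \text{ if }t=0,\qquad J_k=I_k\ \text{ if }0<t<\tfrac12,\qquad J_k=\bigcup_{j\in I_k}I_j\ \text{ if }t=\tfrac12 .
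\]
They are increasing, and no two of them meet the same $I_j$. For $\gamma\in\{s,t\}$,
\begin{equation}\label{eq:J}
\lambda_k(\gamma)^2:=\sum_{n\in J_k}(1+n)^{-2\gamma}\gtrsim\sum_{0\le n<\#J_k}(1+n)^{-2\gamma}.
\end{equation}
Let $\HC=\ell^2(J_1\cup\dots\cup J_N)$, and put
\[
v_k(z)=\sum_{n\in J_k}z^ne_n,\qquad\phi=\sum_{k,l}\frac{a_{kl}}{\lambda_k(s)\lambda_l(t)}v_kv_l^\top .
\]
Then
\[
B(f,g)=\sum_{k,l}a_{kl}\int_\T\frac{v_l(\bar\zeta)\cdot f(\zeta)}{\lambda_l(t)}\,\frac{v_k(\bar\zeta)\cdot g(\zeta)}{\lambda_k(s)}\,dm(\zeta).
\]
The $\nu$th Fourier coefficient of $v_l(\bar\zeta)\cdot f(\zeta)$ is $\sum_n\hat f(n+\nu)\cdot e_n$, where $n\in J_l$ and $n+\nu\ge0$. By the Cauchy--Schwarz inequality and \eqref{eq:J}, its squared modulus is
\[
\lesssim\lambda_l(t)^2\sum_n(1+n+\nu)^{2t}|\hat f(n+\nu)\cdot e_n|^2 .
\]
Divide by $\lambda_l(t)^2$ and sum over $\nu$ and $l$. The result is $\lesssim\|f\|_t^2$. The same holds for $g$, so $\|B\|\lesssim1$.

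Now take
\[
f_l=\lambda_l(t)^{-1}\sum_{n\in J_l}(1+n)^{-2t}z^ne_n,\qquad g_k=\lambda_k(s)^{-1}\sum_{n\in J_k}(1+n)^{-2s}z^ne_n .
\]
These form orthonormal systems for $\|\cdot\|_t$ and $\|\cdot\|_s$ respectively, and $B(f_l,g_k)=a_{kl}$. Since $a_{kk}=0$, the form $B$ vanishes on pairs of functions that both take values in $\ell^2(J_k)$. For $f=\sum f_l$ and $g=\sum g_k$ we therefore get $B_L(f,g)=\sum_{k>l}a_{kl}$, which proves \eqref{eq:goal}.

In the three cases, the dimension is at most $N$, $2^{N+1}$ and $2^{2^{N+1}}$. This gives the lower bounds $\ell_1(d)$, $\ell_2(d)$ and $\ell_3(d)$ respectively.

\subsection{The case $s=t=\frac12$}
Here the preceding example gives only $\ell_3(d)$. To do better, we replace Lebesgue measure by a measure on a finite Cantor-type set.

Let $q=2^N$ and $r_k=(q/2)^k$. Let $\tau$ be a large integer multiple of $\log2$, and put $n_k=e^{\tau(r_1+\dots+r_k)}$, with $n_0=1$. The $n_k$ are powers of two. All error terms below refer to $\tau\to\infty$ with $N$ fixed. Give $\{1,\dots,q\}^N$ the uniform probability, and for $\omega$ in this set let
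\[
z_\omega=\Big(1-\frac1{n_N}\Big)\exp\Big(i\sum_{k=1}^N\frac{\omega_k}{n_{k-1}}\Big).
\]
If the longest common initial segment of $\omega$ and $\omega'$ has length $j$, then $\log|1-z_\omega\bar z_{\omega'}|=-\log n_j+O(1)$.

The reproducing kernel for $\|\cdot\|_{1/2}$ is $\kappa(z\bar a)$, where $\kappa(\xi)=\sum_n\xi^n/(1+n)$. Let $\kappa_k$ be the part of this series with $n_{k-1}\le1+n<n_k$. For $|\xi|\le1$ we have the elementary estimate
\[
\sum_{1+n<m}\frac{\xi^n}{1+n}=\log\min\{m,|1-\xi|^{-1}\}+O(1).
\]
At $\xi=z_\omega\bar z_{\omega'}$, it follows that
\begin{equation}\label{eq:kernel}
\kappa_k(\xi)=\tau r_k1_{k\le j}+O(1),\qquad\kappa(\xi)=\sum_{k=1}^N\kappa_k(\xi)+O(1).
\end{equation}

Let $\HC$ have the basis $e_{k,c}$, where $1\le k\le N$ and $1\le c\le q$. Put
\[
\theta_k(\omega)=(2^k/\tau)^{1/2}e_{k,\omega_k},\qquad\phi(z)=\E_\omega\sum_{k,l}a_{kl}\frac{\theta_k(\omega)\theta_l(\omega)^\top}{1-z_\omega z}.
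\]
With $\Theta_kf(\omega)=\theta_k(\omega)\cdot f(z_\omega)$, we have $B(f,g)=\sum_{k,l}a_{kl}\,\E(\Theta_lf\,\Theta_kg)$.

The operator $\Theta_k\Theta_k^*$ has the Hermitian kernel $(2^k/\tau)1_{\omega_k=\omega'_k}\kappa(z_\omega\bar z_{\omega'})$. By \eqref{eq:kernel}, the mean of its modulus over $\omega'$ is
\[
2^k\Big(\sum_{l<k}r_lq^{-l-1}+\sum_{l\ge k}r_lq^{-l}\Big)+o(1)\le3+o(1).
\]
So $\|\Theta_k\|\le2$ for large $\tau$, by Schur's test. Different $\Theta_k$ involve different coordinates of $f$, and hence $\|B\|\lesssim1$.

Finally, let $f_k(z)=\E_{\omega'}\,\theta_k(\omega')\kappa_k(z\bar z_{\omega'})$. By \eqref{eq:kernel},
\[
\Theta_kf_k=2^kr_kq^{-k}+o(1)=1+o(1),\qquad\|f_k\|_{1/2}^2=\E\,\Theta_kf_k=1+o(1).
\]
The $f_k$ have their frequencies in consecutive unions of blocks $I_j$. As before, $f=g=\sum f_k$ gives $B_L(f,g)=\sum_{k>l}a_{kl}+o(1)$. Thus \eqref{eq:goal} holds with $d=N2^N$, and $K_d\gtrsim\ell_2(d)$. This completes the proof of Theorem \ref{thm:two}.\qed

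\subsection{Proof of Corollary \ref{cor:inf}}
Only the case $(\alpha,\beta)\in\SC$ remains. Take the direct sum over $N$ of the symbols constructed above. Their $m$th Taylor coefficients are $O((1+m)^{-\alpha})$ uniformly in $N$, so the sum belongs to $\Hol(\LC)$. For this symbol $T$ is bounded and $L$ is not. By \eqref{eq:LU}, $U$ is unbounded as well, and Proposition \ref{prop:L} finishes the proof.\qed

\end{document}
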